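\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Ch}{\mathrm{Ch}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\md}[1]{\mathsf{#1}}

\title{Calling Off the Chase:\\ The FUS/FES Conjecture Is False}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The FUS/FES conjecture of database theory says that a set of existential rules is uniformly bounded whenever it admits query rewriting and its core chase terminates on every database. We refute it with single-head rules of arity at most three, the least arity possible. Moreover, the chase depth needed on a database can exceed any given computable function of its size.
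\end{abstract}

\section{Introduction}

A classical theorem of Ajtai and Gurevich \cite{AG} says that a Datalog query is first-order definable only if it is bounded: a fixed number of rounds of rule applications suffices on all databases. Existential rules extend Datalog by allowing rules to create new elements, and their rounds, known as the \emph{chase}, may go on forever. There are two standard conditions under which finitely many rounds still suffice for answering conjunctive queries. The number of rounds may depend on the query alone. The rule set is then called a \emph{finite unification set} (FUS), or is said to have bounded derivation depth (BDD). Or the number may depend on the database alone, and the rule set is then called a \emph{finite expansion set} (FES), or core terminating \cite{BLMS,CGL,DNR}. If the number depends on neither, the rule set is \emph{(uniformly) bounded}. This raises a question:
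\begin{equation}
\text{Is every rule set that is both FUS and FES bounded?}\tag{Q}\label{Q}
\end{equation}

The question goes back to Lecl\`ere, Mugnier and Ulliana \cite{LMU}, and the affirmative answer is known as the \emph{FUS/FES conjecture}. Bourhis et al.\ \cite{B+} proved it with FES replaced by the stronger assumption that the semi-oblivious chase always terminates. Ostropolski-Nalewaja, Marcinkowski, Carral and Rudolph \cite{OMCR} proved it for the rule sets they call local, which include all FUS sets of single-head rules of arity at most two. To our knowledge, the general case has remained open. It is distinct from the BDD/FC conjecture on finite controllability \cite{LOT,OT}, on which our examples have no bearing.

We answer \eqref{Q} in the negative. For each computable function $f$, we construct a set of single-head rules of arity at most three that is both FUS and FES, yet needs at least $f(n)$ rounds on a database with $n+1$ atoms.

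The construction takes its main idea from Knudstorp's proof \cite{K} of the finite model property for the modal logics $\mathbf{K}\oplus\Box^{m+k}p\to\Box^m p$. There, fresh witnesses arrange a model into levels, and the model is cut off at a level whose points see everything. These points meet all outstanding existential demands, and a formula of small modal depth does not notice them. We let the rules themselves supply such a point. Every query misses some low level, and whatever it uses above that level can be sent to the all-seeing point. This makes the rule set FUS, whichever computation takes place in the levels.

We then need a computation that can last arbitrarily long but ends from \emph{every} finite starting configuration, including those with cyclic lists and a forged call stack. For this we adapt Hooper's technique \cite{H} of guarding searches by recursive calls, in a back-and-forth form like that of \cite{COT}. Elements that satisfy all atoms also have a history in the study of the chase. They occur in Marnette's critical instance \cite{Ma}, serve to block rule applications in \cite{GM,KMR}, and make Boolean queries trivial in an example of \cite{OMCR}.

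Section~\ref{sec:setup} gives the definitions, states an absorption lemma and a mortality lemma, and derives the main results from them. Section~\ref{sec:proofs} proves the two lemmas, in Subsections~\ref{sec:abs} and~\ref{sec:mort} respectively.

\section{Setup and Results}\label{sec:setup}

An \emph{instance} $I$ is a set of relational atoms, and $\dom(I)$ is the set of elements occurring in it. A \emph{database} is a finite instance. A \emph{match} of a conjunction of atoms in $I$ is an assignment to its variables that sends every conjunct into $I$.

A \emph{rule} is a universally closed formula $\beta\to\alpha$ (a \emph{Datalog rule}) or $\beta\to\exists z\,\alpha$. Here the body $\beta$ is a nonempty conjunction of atoms, the head $\alpha$ is a single atom, and every universal variable of $\alpha$ occurs in $\beta$. Rules contain neither constants nor equality, and rule sets are finite.

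Given a rule set and a database $D$, put $\Ch_0(D):=D$. Obtain $\Ch_{i+1}(D)$ from $\Ch_i(D)$ by adding the head of each rule under each match of its body in $\Ch_i(D)$. An existential variable is interpreted by a Skolem term, determined by the rule and the values of the other head variables. The \emph{chase} is $\Ch(D):=\bigcup_i\Ch_i(D)$.

A \emph{query} $\varphi(\bar x)$ is an existentially quantified conjunction of atoms. A \emph{query over $D$} is an expression $\varphi(\bar a)$ with $\bar a$ from $\dom(D)$. Its \emph{depth} is the least $i$ with $\Ch_i(D)\models\varphi(\bar a)$, and is $0$ if there is no such $i$. We write $I\to_D I'$ if some homomorphism from $I$ to $I'$ fixes $\dom(D)$ pointwise. Such homomorphisms preserve queries over $D$.

\begin{definition}[cf.\ \cite{OMCR}]
A rule set is
\begin{itemize}
\item \emph{FUS} if, for each $\varphi$, the depth of $\varphi(\bar a)$ over $D$ is bounded as $D$ and $\bar a$ vary;
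\item \emph{FES} if, for each $D$, this depth is bounded as $\varphi$ and $\bar a$ vary;
\item \emph{bounded} if this depth is bounded as $\varphi$, $D$ and $\bar a$ all vary.
\end{itemize}
\end{definition}

Our rule sets will be compiled from simple pointer programs. Let $Q$ be a finite set of ternary predicates. We read an atom $q(z,s,v)$, for $q\in Q$, as a record with \emph{owner} $z$, \emph{predecessor} $s$ and \emph{value} $v$. A \emph{step} leads from the owner of an atom to its predecessor or to its value.

\begin{definition}
A \emph{pattern} is a nonempty conjunction of $Q$-atoms with a distinguished variable, its \emph{root}, from which all its variables can be reached by steps. It \emph{matches at} an element if it has a match sending the root to that element.

A \emph{program} $\Pi$ over $Q$ consists of finitely many \emph{stop patterns} and finitely many \emph{instructions} $(\beta,q,v)$, where $\beta$ is a pattern, $q\in Q$, and $v$ is a variable of $\beta$. If $h$ is a match of $\beta$ at $s$, the pair $(q,h(v))$ is said to be \emph{offered} at $s$.
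\end{definition}

\begin{definition}
Let $D$ be a database over $Q$. A \emph{run} of $\Pi$ on $D$, of length $N\leq\omega$, starts with $D_0:=D$ and any $s_0\in\dom(D)$. For each $i<N$, it takes a fresh element $s_{i+1}$ and puts
\[
D_{i+1}:=D_i\cup\{q(s_{i+1},s_i,v)\},
\]
where, in $D_i$, the pair $(q,v)$ is offered at $s_i$ and no stop pattern matches at $s_i$. The run is \emph{anchored} if $s_0$ is not the predecessor in any atom of $D$. The program is \emph{mortal} if it has no infinite run on any database.
\end{definition}

The argument rests on two lemmas. One turns programs into rule sets, and the other supplies the programs.

\begin{lemma}[Absorption]\label{lm:abs}
For every program $\Pi$ there is a rule set $T_\Pi$, of arity at most three, such that:
\begin{enumerate}
\item[(a)] every query with $k$ quantified variables has depth at most $k+4$ over every database;
\item[(b)] if $\Pi$ is mortal, then $T_\Pi$ is FES;
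\item[(c)] if $\Pi$ has an anchored run of finite length $N$ on $D$, then some query over $D$ has depth at least $N$.
\end{enumerate}
\end{lemma}

\begin{lemma}[Mortality]\label{lm:mort}
For every computable $f:\omega\to\omega$ there is a mortal program that, for each $n\geq1$, has an anchored run of length at least $f(n)$ on a database with $n+1$ atoms.
\end{lemma}

\begin{theorem}\label{thm:main}
For every computable $f:\omega\to\omega$ there is a set of single-head rules of arity at most three that is both FUS and FES, and such that, for each $n\geq 1$, some query over some database with $n+1$ atoms has depth at least $f(n)$.
\end{theorem}
\begin{proof}
Take $\Pi$ from Lemma~\ref{lm:mort}. By parts (a), (b) and (c) of Lemma~\ref{lm:abs}, respectively, $T_\Pi$ is FUS, is FES, and has the required queries.
\end{proof}

\begin{corollary}
The FUS/FES conjecture is false.
\end{corollary}
\begin{proof}
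Apply the theorem with $f(n)=n$.
\end{proof}

\begin{remark}
The theorem is sharp in two respects. First, by \cite{OMCR}, a set of single-head rules of arity at most two that is FUS and FES is bounded. Second, for any FES rule set, the greatest depth of a query over $D$ is the least $i$ with $\Ch_{i+1}(D)\to_D\Ch_i(D)$. This number can be found by search, so it is bounded by a computable function of $|D|$.
\end{remark}

\section{Proof of the Absorption and Mortality Lemmas}\label{sec:proofs}

\subsection{First Leg: The Absorption Lemma}\label{sec:abs}

Fix a program $\Pi$ over $Q$, and let $b$ bound the number of atoms in each of its patterns. We add unary predicates $U$ and $J$. The first will hold of everything, and elements satisfying the second are called \emph{jokers}. Jokers are our all-seeing points. They own records with every possible value, but the rules give them only those predecessors at which the computation has been called off.

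A \emph{halting condition} with root $s$ is either a stop pattern with root $s$, or a conjunction describing a path of at most $b$ steps from $s$ to a variable $y$, together with $J(y)$. The empty path is allowed, so $J(s)$ is a halting condition. Up to renaming, there are finitely many halting conditions. The set $T_\Pi$ consists of the rules
\begin{align}
\beta&\to\exists z\; q(z,s,v) &&\text{for each instruction $(\beta,q,v)$ with root $s$,}\label{r:ins}\\
P(x_1,\dots,x_l)&\to U(x_i) &&\text{for $P\in Q\cup\{J\}$ and $1\le i\le l$,}\label{r:dom}\\
U(x)&\to\exists z\; J(z),\label{r:joker}\\
\gamma\wedge J(j)\wedge U(v)&\to q(j,s,v) &&\text{for $q\in Q$ and each halting condition $\gamma$ with root $s$,}\label{r:halt}
\end{align}
where in \eqref{r:halt} the variables $j$ and $v$ do not occur in $\gamma$.

Let $D$ be any nonempty database over $Q\cup\{U,J\}$; for the empty database there is nothing to prove. We describe a model $M$ that answers the same queries as $\Ch(D)$.

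Put $F_0:=D$, and give its elements \emph{level} $0$. Given $F_i$, call an element $s$ of level $i$ \emph{halted} if some halting condition matches at $s$ in $F_i$. To obtain $F_{i+1}$, take each $s$ of level $i$ that is not halted and each pair $(q,v)$ offered at $s$ in $F_i$. Add a fresh element $z=\langle q,s,v\rangle$ of level $i+1$, called a \emph{child} of $s$, together with its \emph{birth atom} $q(z,s,v)$. Each $F_i$ is finite. Let $F:=\bigcup_i F_i$.

\begin{remark}\label{rm:local}
New atoms are owned by new elements. By induction on levels, every element that can be reached from $s$ by steps in $F$ is therefore $s$, an ancestor of $s$, or in $\dom(D)$. So a match at $s$ in $F$, of a pattern or of a halting condition, uses only atoms of $D$ and the birth atoms of $s$ and its ancestors. In particular, every branch of the forest $F$ is a run of $\Pi$ on the $Q$-atoms of $D$.
\end{remark}

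Add one more element $*$, which counts as a joker and as halted. The other jokers are the elements $j$ with $J(j)\in D$, and they too are halted. With $v$ ranging over $\dom(F)\cup\{*\}$, define
\[
M:=F\cup\{J(*)\}\cup\{U(v)\}_v\cup\{q(j,s,v)\mid q\in Q,\ j\text{ a joker},\ s\text{ halted}\}.
\]
Let $M_i$ be the restriction of $M$ to $*$ and the elements of level at most $i$.

\begin{lemma}\label{lm:model}
If $s$ is not halted, then every match at $s$ in $M$ of a pattern of $\Pi$, or of a halting condition, is a match in $F$. Consequently, $M$ satisfies $T_\Pi$.
\end{lemma}
\begin{proof}
Every $Q$-atom of $M\setminus F$ is owned by a joker, so it is enough to show that the match sends no variable to a joker. Suppose it does, and take a shortest path in the conjunction from the root to such a variable. The path has at most $b$ steps, and it is not empty, since $s$ is not a joker. No owner along it is sent to a joker, so its atoms are sent into $F$. Its image thus ends in a joker of $D$, and a halting condition matches at $s$ in $F$. By Remark~\ref{rm:local}, $s$ is halted, a contradiction.

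It follows that halting conditions match in $M$ only at halted elements, so \eqref{r:halt} holds. Rules \eqref{r:dom} and \eqref{r:joker} hold by construction. For \eqref{r:ins}, let $(q,v)$ be offered at $s$ in $M$. If $s$ is halted, then $q(*,s,v)\in M$. If not, the pair is offered at $s$ in $F$, and $\langle q,s,v\rangle$ is a witness.
\end{proof}

\begin{lemma}\label{lm:sandwich}
For every $i$, we have $\Ch_i(D)\to_D M_i\to_D\Ch_{i+4}(D)$.
\end{lemma}
\begin{proof}
For the first arrow, start with the identity on $D$, and suppose that $h:\Ch_i(D)\to M_i$ has been defined. Send the Skolem term of \eqref{r:joker} to $*$. If a new term $z$ is introduced by \eqref{r:ins} in the atom $q(z,s,v)$, then $(q,h(v))$ is offered at $h(s)$ in $M$. Send $z$ to $*$ if $h(s)$ is halted. Otherwise send it to $\langle q,h(s),h(v)\rangle$, which exists by Lemma~\ref{lm:model} and has level at most $i+1$. The atoms added by Datalog rules are preserved because $M$ satisfies these rules.

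For the second arrow, a child of level $l+1$ comes from a match in $F_l$. Hence rule \eqref{r:ins} gives $F_i\to_D\Ch_i(D)$ by induction. Extend this map by sending $*$ to the Skolem term of \eqref{r:joker}, whose $J$-atom is present after round $2$. The images of all $U$-atoms of $M_i$ are present after round $\max(i+1,3)$. Each halted element of $M_i$ satisfies a halting condition in $F_i\cup\{J(*)\}$, so \eqref{r:halt} supplies the images of the remaining atoms one round later.
\end{proof}

Thus $M$ and $\Ch(D)$ satisfy the same queries over $D$. The next sublemma is the counterpart of the cut-off in \cite{K}.

\begin{lemma}\label{lm:cut}
Let $g\geq1$, and let $M'$ be the restriction of $M$ obtained by deleting the elements of level $g$. Then $M'\to_D M_{g-1}$.
\end{lemma}
\begin{proof}
Let $\pi$ send the elements of level greater than $g$ to $*$ and fix all other elements of $M'$. It preserves unary atoms and the atoms of $D$. It fixes jokers and sends halted elements to halted elements, so it preserves the atoms $q(j,s,v)$ with $j$ a joker and $s$ halted.

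There remain the birth atoms $q(z,s,v)$ in $M'$. If $z$ has level less than $g$, so do $s$ and $v$, and the atom is fixed. If $z$ has level greater than $g$, then so does $s$, because its level is one less and differs from $g$. The image of the atom is then $q(*,*,\pi(v))$, which belongs to $M_{g-1}$.
\end{proof}

\begin{proof}[Proof of the Absorption Lemma~\ref{lm:abs}]
(a) Suppose that a query over $D$ with $k$ quantified variables holds in $\Ch(D)$, and hence in $M$. Its match in $M$ misses one of the levels $1,\dots,k+1$. By Lemma~\ref{lm:cut} the query holds in $M_k$, and by Lemma~\ref{lm:sandwich} it holds in $\Ch_{k+4}(D)$.

(b) If $\Pi$ is mortal, then $F$ has no infinite branch, by Remark~\ref{rm:local}. Its levels are finite, so $F$ is finite by K\"onig's lemma. Hence $M=M_i$ for some $i$, and every query over $D$ has depth at most $i+4$.

(c) We may assume $N\geq 1$. Let the run add the atoms $q_i(s_i,s_{i-1},v_i)$ for $1\leq i\leq N$. As $D$ has no $J$-atoms, the only halting conditions that can match in $F$ are stop patterns. So, by Remark~\ref{rm:local}, we may identify the run with a branch of $F$ on which $s_0,\dots,s_{N-1}$ are not halted.

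Consider the query over $D$ formed from these $N$ atoms by quantifying $s_1,\dots,s_N$. It holds in $M$, and we claim that every match in $M$ sends each $s_i$ to itself. Assume this for the indices below $i$, so that $s_{i-1}$ and $v_i$ are fixed. The element $s_{i-1}$ is not halted and is not a predecessor in $D$. Therefore the only atoms of $M$ with predecessor $s_{i-1}$ are the birth atoms of its children, and just one of these has predicate $q_i$ and value $v_i$. This proves the claim.

Since $s_N$ has level $N$, the query fails in $M_{N-1}$. By Lemma~\ref{lm:sandwich}, it holds in $\Ch(D)$ and fails in $\Ch_{N-1}(D)$.
\end{proof}

\subsection{Second Leg: The Mortality Lemma}\label{sec:mort}

A stop pattern can test two pointers for equality, so a run that continues has verified an inequality. We want every long run to verify more inequalities than a small database can satisfy. The difficulty is that the run may start in the middle of a forged computation, where a loop that follows a list or unwinds a stack need never end. We therefore make every pass through a loop start a fresh recursive call.

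We first choose which inequalities to verify. We then describe a machine whose records have several fields, and finally translate it into a program.

\paragraph{The clock.}
A \emph{clock} is a deterministic counter machine that starts in a state $p_0$ with all counters zero and never halts. Each state carries an instruction of one of two forms: ``increment counter $i$ and go to $p'$'', or ``if counter $i$ is zero, go to $p'$; otherwise decrement it and go to $p''$''. Some states are designated as \emph{ticking}. Put
\[
S:=\{t\geq1\mid\text{the state after $t-1$ steps is ticking}\}.
\]
A word is \emph{proper} if any two of its letters whose distance lies in $S$ are different. Factors and reversals of proper words are proper. (To refute the conjecture, a clock that always ticks is enough, and proper then means repetition-free.)

\begin{lemma}\label{lm:clock}
For every computable $f$ there is a clock such that:
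\begin{enumerate}
\item[(i)] over each finite alphabet, the proper words have bounded length;
\item[(ii)] over an alphabet of $n\geq1$ letters, there is a proper word of length $f(n)+1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Counter machines compute all computable functions \cite{Mi}, so there is a clock that does the following for $m=1,2,\dots$ in turn. It runs without ticking for at least $\max\{f(n)\mid n\leq m^2\}$ steps. It then ticks exactly $m$ times in a row, by counting down from $m-1$ in its only ticking state.

For (i), $S$ contains arbitrarily long intervals, and we use the standard way of finding a difference set inside such a set. Put $t_0:=0$, and choose $t_{i+1}$ with $[t_{i+1}-t_i,\,t_{i+1}]\subseteq S$. Then $t_j-t_i\in S$ whenever $i<j$. The letters of a proper word at positions $t_0,t_1,\dots$ are thus distinct, so a proper word over $N$ letters has length at most $t_N$.

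For (ii), only the bursts of ticks with $m^2<n$ can meet $[1,f(n)]$, so $|S\cap[1,f(n)]|<n$. Choose the letters from left to right. Each has fewer than $n$ earlier letters to avoid.
\end{proof}

Fix such a clock, with $c$ counters.

\paragraph{The machine.}
A \emph{label} is a pair consisting of a clock state and one of the \emph{modes}
\[
\md{call},\ \md{scan},\ \md{up},\ \md{push},\ \md{back},\ \md{down},\ \md{put},\ \md{ret}.
\]
The \emph{fields} are $x,y,a,r,k,e_1,\dots,e_c$. Informally, $x$ and $y$ hold letters, $a$ and $r$ hold lists, $k$ holds the return address, and the $e_i$ hold the counters.

A \emph{heap} is a finite set $H$ of \emph{old} cells. Each old cell has an arbitrary set of labels and, in each field, an arbitrary set of values from $H$. A \emph{computation} on $H$ is a sequence of \emph{new} cells, each with exactly one label and exactly one value in each field. The first has any label and any values from $H$. Each later cell is obtained from the cell $s$ just before it by one of the transitions below. There is one restriction: the computation \emph{stops} at $s$, and has no next cell, if
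\[
\text{$s$ has mode $\md{up}$, its clock state is ticking, and $x=y$.}
\]

\begin{center}
\begin{tabular}{rllll}
 & mode of $s$ & guard & next mode & assignments\\\hline
1 & $\md{call}$ & & $\md{scan}$ & $r:=a$, $a:=s$; reset the clock\\
2 & $\md{scan}$ & $r$ is nonempty & $\md{up}$ & $y:=r.y$, $r:=r.a$\\
3 & $\md{scan}$ & $r$ is empty & $\md{back}$ & $r:=s$\\
4 & $\md{up}$, $\md{down}$ & & $\md{call}$ & $x:=y$, $k:=s$\\
5 & $\md{ret}$ & $k$ has mode $\md{up}$ & $\md{push}$ & restore all but $a$ from $k$\\
6 & $\md{push}$ & & $\md{scan}$ & $a:=s$; advance the clock\\
7 & $\md{back}$ & $a$ is nonempty & $\md{down}$ & $y:=a.y$, $a:=a.a$\\
8 & $\md{back}$ & $a$ is empty & $\md{ret}$ & $a:=r$\\
9 & $\md{ret}$ & $k$ has mode $\md{down}$ & $\md{put}$ & $y:=k.y$, $a:=k.r$, $r:=a$, $k:=k.k$\\
10 & $\md{put}$ & & $\md{back}$ & $a:=r$, $r:=s$
\end{tabular}
\end{center}

The table is read as follows.
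\begin{itemize}
\item Guards and right-hand sides refer to the fields of $s$, and $g.g'$ denotes any value of field $g'$ of the cell $g$. Assignments are simultaneous. Fields that are not assigned are copied from $s$, as is the clock state unless stated otherwise.
\item A cell \emph{has a mode} if one of its labels does. It is \emph{nonempty} if it has mode $\md{push}$ or $\md{put}$, and \emph{empty} if it has one of the other six modes. An old cell may be both.
\item To \emph{restore} is to assign $g:=k.g$ for every field $g\neq a$, and to take the clock state from an $\md{up}$-label of $k$.
\item To \emph{reset} is to enter state $p_0$ and assign $e_i:=s$ for all $i$.
\item To \emph{advance} is to execute the instruction of the current clock state. An increment is $e_i:=s$. A test may take its zero branch if $e_i$ has mode $\md{call}$. It may take its other branch, with $e_i:=e_i.e_i$, if $e_i$ has some other mode.
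\end{itemize}

For counter $i$, say that a new $\md{call}$ cell represents $0$, and that any other new cell represents $m+1$ if its $e_i$-field represents $m$. After a reset, the fields $e_i$ all represent $0$. Whenever they all represent numbers, advancing performs exactly one correct step of the clock. Note also that the $x$- and $y$-fields of new cells always hold old cells, since they are only ever assigned from $x$- and $y$-fields. So our alphabet is $H$.

A new empty cell is a \emph{clean list}, spelling the empty word. A new nonempty cell whose $a$-field is a clean list spelling $w$ is a clean list, spelling its $y$-field followed by $w$. More generally, for any cell $u$, let
\[
\ell(u):=\begin{cases}1+\ell(u.a)&\text{if $u$ is new and nonempty,}\\0&\text{otherwise.}\end{cases}
\]
This is well defined because the fields of new cells point to old or earlier cells. For a clean list, $\ell$ is the length of the word spelled.

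The \emph{argument} of a new $\md{call}$ cell is its $a$-field. The call \emph{returns} $w$ if the computation later reaches a $\md{ret}$ cell with the same $k$-field, whose $a$-field is a clean list spelling $w$.

\begin{lemma}[clean calls]\label{lm:clean}
Consider a new $\md{call}$ cell with $x=y_0$ whose argument is a clean list spelling $y_1\cdots y_n$. If $y_0y_1\cdots y_n$ is proper, the machine proceeds deterministically from this cell and returns $y_1\cdots y_n$. If not, it proceeds deterministically and stops.
\end{lemma}
\begin{proof}
We use induction on $n$. The call has two phases.

\emph{Scanning.} Pass $t\geq1$ begins at a $\md{scan}$ cell in which
\begin{itemize}
\item $x$ and $k$ are as in the $\md{call}$ cell;
\item $a$ is a clean list spelling $y_{t-1}\cdots y_1$;
\item the clock is in its configuration after $t-1$ steps;
\item $r$ is the part of the argument not yet read.
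\end{itemize}
Transition 1 establishes this for $t=1$. For $t\leq n$, transition 2 reads $y_t$ and produces an $\md{up}$ cell, at which the machine stops exactly if $t\in S$ and $y_0=y_t$. Otherwise transition 4 makes a call with $x=y_t$, with a clean argument spelling $y_{t-1}\cdots y_1$, and with this $\md{up}$ cell as its $k$-field. By the induction hypothesis, that call stops if $y_t\cdots y_1$ is not proper, and returns $y_{t-1}\cdots y_1$ if it is. The $\md{up}$ cell is new, so it has only one label and one value in each field. Transitions 5 and 6 are therefore forced, and they establish the conditions for pass $t+1$.

Hence the first $t$ passes are completed if $y_0\cdots y_t$ is proper, and the machine stops during one of them if it is not. After $n$ completed passes, $r$ is empty and transition 3 applies.

\emph{Unwinding.} For $t=n,\dots,0$ in turn, the machine reaches a $\md{back}$ cell with the original $k$-field, in which $a$ and $r$ are clean lists spelling $y_t\cdots y_1$ and $y_{t+1}\cdots y_n$. Transition 3 establishes this for $t=n$. For $t>0$, transitions 7 and 4 make a call with $x=y_t$ and a clean argument spelling $y_{t-1}\cdots y_1$. As $y_t\cdots y_1$ is proper, the call returns $y_{t-1}\cdots y_1$, and transitions 9 and 10 establish the claim for $t-1$. At $t=0$, transition 8 returns $y_1\cdots y_n$.
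\end{proof}

\begin{remark}\label{rm:scan}
The calls made during scanning have clean arguments even if the argument being scanned is not clean. So the description of the passes applies to \emph{every} new $\md{call}$ cell, with $y_1,y_2,\dots$ now the letters that transition 2 happens to read. If transition 3 is taken after $n$ passes, unwinding proceeds as above and returns $y_1\cdots y_n$.
\end{remark}

\begin{lemma}\label{lm:finite}
Every computation on a heap is finite.
\end{lemma}
\begin{proof}
Suppose that some computation on $H$ is infinite. By Lemma~\ref{lm:clock}(i), let $B$ bound the lengths of the proper words over $H$. We establish four claims about the new cells of this computation.

\emph{Claim 1. A $\md{call}$ cell with $\ell(a)=i$ returns a word of length $n$ with $i\leq n\leq B$.}
By Remark~\ref{rm:scan}, each pass that reads a letter is completed, and the letters read form a proper word. So transition 3 is taken after some number $n\leq B$ of passes, and the call returns a word of length $n$. A new nonempty cell does not satisfy the guard of transition 3, so $n\geq i$.

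\emph{Claim 2. From a $\md{scan}$ cell with $\ell(a)=i$, the computation reaches a $\md{back}$ cell with $\ell(a)\geq i$.}
If transition 3 is taken, this is immediate. Otherwise transitions 2 and 4 make a call with argument $a$, whose $k$-field is a new $\md{up}$ cell. By Claim 1 and transitions 5 and 6, we reach a $\md{scan}$ cell with $i<\ell(a)\leq B+1$. This can happen only finitely often in succession.

\emph{Claim 3. If a $\md{back}$ cell has $\ell(a)=i$ and $\ell(r)=j$, then $i\leq B+1$, and the computation reaches a $\md{ret}$ cell with $\ell(a)\geq i+j$.}
If transition 8 is taken, then $i=0$ and we are done. Otherwise transitions 7 and 4 make a call with $\ell(a)\geq i-1$, whose $k$-field is a new $\md{down}$ cell. By Claim 1, it returns a word of length $n$ with $i-1\leq n\leq B$. Transitions 9 and 10 lead to a $\md{back}$ cell in which $a$ is a clean list of length $n$ and $\ell(r)=j+1$. The calls of the next $n$ passes are clean, so by Lemma~\ref{lm:clean} they return the words spelled by their arguments. Each of these passes therefore lowers $\ell(a)$ by one and raises $\ell(r)$ by one. Transition 8 then gives a $\md{ret}$ cell with $\ell(a)=j+1+n\geq i+j$.

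\emph{Claim 4. If a $\md{ret}$ cell has $\ell(a)=i$, then $i\leq B+1$, and a later $\md{ret}$ cell has $\ell(a)>i$.}
Here the cell $k$ may be old, and we assume nothing about it. If transition 5 is taken, then transition 6 gives a $\md{scan}$ cell with $\ell(a)=i+1$, and Claim 2 gives a $\md{back}$ cell with $\ell(a)\geq i+1$. If transition 9 is taken, then transition 10 gives a $\md{back}$ cell with $\ell(a)=i$ and $\ell(r)\geq1$. In both cases Claim 3 finishes the argument.

The modes $\md{up}$, $\md{down}$, $\md{push}$ and $\md{put}$ lead in one transition to $\md{call}$, $\md{scan}$ or $\md{back}$. So by Claims 1--3 the computation reaches a $\md{ret}$ cell, whatever its first mode. Repeated use of Claim 4 now gives $\md{ret}$ cells on which $\ell(a)$ is both unbounded and at most $B+1$, a contradiction.
\end{proof}

\paragraph{From cells to records.}
It remains to represent each cell by a chain of records, one for each field.

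\begin{proof}[Proof of the Mortality Lemma~\ref{lm:mort}]
List the fields as $g_1,\dots,g_m$, where $m=5+c$. Split the transitions into finitely many cases $\tau$. Each case has one source label, one target label, and at most one guard, of the form ``the cell in field $g$ has label $\lambda$''. It also has, for each $i$, one expression for the new value of $g_i$, of the form $s$, $g$ or $g.g'$.

Let $Q$ consist of the labels, together with predicates $\tau_1,\dots,\tau_{m-1}$ for each case $\tau$. We write $\tau_m$ for the target label of $\tau$. Any database over $Q$ can be read as a heap on its domain:
\begin{itemize}
\item $u$ has label $\lambda$ if $u$ owns a $\lambda$-atom;
\item $v$ is a value of field $g_i$ of $u$ if $v$ is the value in an atom whose owner is reached from $u$ by $m-i$ predecessor steps.
\end{itemize}
For each $\tau$, the program $\Pi$ makes the following offers.
\begin{itemize}
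\item At an element $s$ that has the source label of $\tau$ and satisfies its guard, it offers $(\tau_1,v)$ for each value $v$ of the first expression at $s$.
\item For $1<i\leq m$, at the owner of a $\tau_{i-1}$-atom, it offers $(\tau_i,v)$ whenever $v$ is a value of the $i$-th expression at an element reached by $i-1$ predecessor steps.
\end{itemize}
Each of these conditions follows boundedly many steps from the root. It is thus a finite disjunction of patterns, one for each choice of predicates along the paths, and so is expressed by finitely many instructions. In the same way, finitely many stop patterns express that the root has a ticking $\md{up}$-label and that its $x$- and $y$-fields have a common value.

To see that $\Pi$ is mortal, suppose that $s_0,s_1,\dots$ is an infinite run on some database. Each $s_i$ with $i\geq1$ owns exactly one atom. If its predicate is $\tau_j$ with $j<m$, the next predicate is $\tau_{j+1}$. If it is a label, the next is some $\tau_1$. So for some $t$ with $1\leq t\leq m$, the element $s_t$ has a label, and the rest of the run divides into blocks of $m$ records with predicates $\tau_1,\dots,\tau_m$.

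Read the finite instance $D_t$ as a heap $H$. Later atoms are owned by later elements, so they do not change the labels or fields of any existing element. Each of $s_{t+m},s_{t+2m},\dots$ has exactly one label and exactly one value in each field, read off its own block. The values of the first lie in $H$, and each of the others is obtained from its precursor by a transition. None of them meets the stopping condition, since no stop pattern matches at it. They form an infinite computation on $H$, contradicting Lemma~\ref{lm:finite}.

For the long runs, let $\mu$ be a $\md{down}$-label, let $\lambda$ be a $\md{push}$-label, and take the database
\[
D:=\{\mu(s_0,d_1,d_1)\}\cup\{\lambda(d_1,d_1,d_i)\mid 1\leq i\leq n\}.
\]
It has $n+1$ atoms, and $s_0$ is not a predecessor in any of them. Read as a heap, it makes $d_1$ a nonempty cell with all of $d_1,\dots,d_n$ as values of every field. Moreover, $d_1$ is a value of every field of $s_0$.

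By Lemma~\ref{lm:clock}(ii), choose a proper word $y_0\cdots y_{f(n)}$ over $\{d_1,\dots,d_n\}$, renaming letters so that $y_0=d_1$. Starting from $s_0$, the $m$ records of transition 4 can form a new $\md{call}$ cell with $x=a=d_1$. In pass $t$ of its scanning phase, let transition 2 choose $y:=y_t$ and $r:=d_1$. By Remark~\ref{rm:scan}, the first $f(n)$ passes are completed without stopping. Each transition is carried out by $m$ steps of $\Pi$, and a stop pattern can match only at a cell where the machine stops. We obtain an anchored run of length at least $f(n)$.
\end{proof}

\end{document}
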